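# LOCALIZATION LENGTH OF MULTICHANNEL DISORDERED WIRES AT WEAK INTERCHAIN HOPPING

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the localization length $L_c$, defined from the Landauer conductance, of a wire of $N$ Anderson chains coupled by a weak hopping $h$. The disorder has any fixed strength. We prove that $1/L_c\simeq\gamma-c\sigma^2/\ln(1/|h|)$, with an error bound independent of $N$. Here $\gamma$ and $\sigma^2$ are the Lyapunov exponent and its variance for one chain, and $c>0$ depends only on the cross-section. Weak hopping therefore always increases the localization length. For two chains $c=1/2$. For three chains we obtain $c$ exactly by conformal mapping: $c\approx0.703$ for free and $c\approx0.776$ for periodic boundary conditions. We also find the limiting variance of $\ln g$, which for two chains is $2/3$ of its one-chain value.

## I. INTRODUCTION

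A wire of length $L$ with transmission matrix $\hat t$ has the dimensionless conductance $g=\mathrm{Tr}(\hat t\hat t^+)$. Disorder makes $g$ decay exponentially, at the rate [1]

$$\frac1{L_c}=-\lim_{L\to\infty}\frac{\langle\ln g\rangle}{2L}.\tag{1}$$

For a single long chain,

$$\langle\ln g\rangle\simeq-2\gamma L,\qquad \operatorname{var}\ln g\simeq4\sigma^2L .\tag{2}$$

For weak disorder of variance $\varepsilon_0^2$ at energy $E=2\cos k$, away from a few anomalous energies, both constants reduce to Thouless' value [2],

$$\gamma\simeq\sigma^2\simeq\frac1\xi=\frac{\varepsilon_0^2}{8\sin^2k}.\tag{3}$$

Heinrichs [3] extended Thouless' formula to two and three coupled chains, and concluded that weak hopping shortens $L_c$ by a term of order $h^2$. He expands in the disorder at fixed $L$. This gives the initial slope of $\langle\ln g\rangle$, which for several channels need not be the slope in (1).

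The weak-disorder limit of (1) at fixed $h$ has been solved for two chains by Fokker–Planck methods [4]. For more chains it is expressed through channel weights that are not known explicitly [5]. At arbitrary disorder, Grabsch [6] recently found the Lyapunov spectrum of a wire with an isotropic white-noise matrix potential, and Drogin [7] bounded the Lyapunov gaps of the block Anderson model. In both models the random potential couples all channels equivalently.

The closest earlier work is that of Zillmer and Pikovsky [8]. From numerics and a Fokker–Planck treatment of white-noise potentials, they found that $L_c$ varies as $1/|\ln h|$. This is an instance of Daido's coupling sensitivity [9]. Similar laws have been proved for positive evolutions, namely the parabolic Anderson model [10] and the random-field Ising chain [11]. The description of localized waves by optimal directed paths is also familiar [12]. For a quantum wire, however, one must control backscattering, resonances and cancellations between paths.

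Our purpose is to prove the logarithmic law for Anderson wires, with its sharp constant and uniformly in the number of channels. We then evaluate the constant for the three wires of Ref. [3] and determine the fluctuations of $\ln g$. The form of the law is due to Refs. [8,9]. To our knowledge the proof, the uniformity in $N$, the three-chain constants and the conductance variance are new.

In Sect. II we define the models and a Brownian optimization problem. In Sect. III we bound the Green function from both sides in terms of that problem. The final formulas are given and discussed in Sect. IV. Three auxiliary estimates are proved in the Appendix.

## II. COUPLED-CHAIN WIRES AND LOCALIZATION

### A. Anderson models with arbitrary cross-section

The chains are labelled by the $N\ge2$ vertices of a connected graph $\mathcal G$ with distance $d(i,j)$. We assume that every ball of radius $r$ has at most $(1+r)^D$ vertices. Strips and tubes of any width satisfy this with $D=2$, and bars with $D=4$. The Hamiltonian is

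$$(H\varphi)^i_a=\varphi^i_{a+1}+\varphi^i_{a-1}+\varepsilon_{ia}\varphi^i_a+h\sum_{j\sim i}\varphi^j_a .\tag{4}$$

The site energies are independent and identically distributed, with a bounded density and a finite absolute moment of some positive order. Gaussian, box and Cauchy disorder are included. Under these assumptions $\gamma>0$ and $\sigma>0$, by the theorems of Furstenberg and Le Page [13].

To define $g$, we attach ideal leads to the section $1\le a\le L$. We fix $|E|<2$, so that all channels are open for small $h$.

We put $\Gamma=\ln(1/|h|)$ and take $\Gamma$ large. Constants $C$ may change from line to line. Unless stated otherwise they depend only on $E$, $D$ and the disorder distribution. We use three abbreviations.

- $X\preceq Y$ means $\mathrm P(|X|>e^u|Y|)\le Ce^{-u/C}$ for all $u\ge0$.
- $X=O_*(A)$ means $\mathrm P(|X|>uA)\le Ce^{-u/C}$ for all $u\geq0$. By convexity of the exponential, a sum of $K$ terms $O_*(1)$ is $O_*(K)$, whatever their dependence.
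- A statement holds *with overwhelming probability* (w.o.p.) if its failure probability is uniformly smaller than any power of $1/\Gamma$. Any $\Gamma^C$ such statements hold simultaneously w.o.p.

### B. Conductance from Green functions

For a finite set $\Omega$ of sites, all carrying random energies, let $G_\Omega=(E-H_\Omega)^{-1}$. Entries outside $\Omega$ are set to zero.

We use the a priori bound of Aizenman and Molchanov [14]. Conditionally on all site energies except those at $x$ and $y$, the probability that $|G_\Omega(x,y)|>u$ is at most $C/u$. In particular, the conditional mean of $|G_\Omega(x,y)|^s$ is at most $C$ for $0<s\le1/2$.

For $x,y,z\in\Omega$ we claim that

$$G_\Omega(x,y)\preceq1\preceq G_\Omega(z,z),\tag{5}$$

$$G_\Omega(x,z)\,G_\Omega(z,y)\preceq G_\Omega(x,y),\tag{6}$$

$$H_{xy}\preceq G_\Omega(x,y)\quad\text{for neighbouring }x,y.\tag{7}$$

Relation (6) is what excludes cancellations between paths.

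To prove them, write $w=1/G_\Omega(z,z)=E-\varepsilon_z-\Sigma$. The self-energy $\Sigma$ is a bounded combination of entries of $G_{\Omega\setminus z}$. Hence $w\preceq1$, which gives (5).

For $x,y\ne z$ the Schur complement formula reads

$$G_\Omega(x,y)=\alpha+\beta/w,\qquad \alpha=G_{\Omega\setminus z}(x,y),\qquad\beta=w^2G_\Omega(x,z)G_\Omega(z,y),$$

where $\alpha$ and $\beta$ do not depend on $\varepsilon_z$. When $\alpha\ne0$, the bounded density gives $1\preceq w+\beta/\alpha$. Together with $w\preceq1$ this yields

$$G_{\Omega\setminus z}(x,y)\preceq G_\Omega(x,y),\tag{8}$$

which is trivial when $\alpha=0$. By subtraction $\beta/w\preceq G_\Omega(x,y)$, and (6) follows because $1/w\preceq1$. For $z\in\{x,y\}$, (6) follows from (5).

For (7), delete all neighbours of $x$ except $y$, using (8). In the remaining set $\Omega'$ one has $(E-\varepsilon_x)G_{\Omega'}(x,y)=H_{xy}G_{\Omega'}(y,y)$, and (5) applies.

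Now take $\Omega=[1,L]\times\mathcal G$, and let $\hat G_{ab}$ be the $N\times N$ block of $G_\Omega$ between slices $a$ and $b$. A solution of $H\varphi=E\varphi$ satisfies $\varphi_a=\hat G_{a1}\varphi_0+\hat G_{aL}\varphi_{L+1}$. The transfer matrix from $(\varphi_1,\varphi_0)$ to $(\varphi_{L+1},\varphi_L)$ is therefore

$$\begin{pmatrix}1&0\\ \hat G_{LL}&1\end{pmatrix}\begin{pmatrix}\hat G_{1L}^{-1}&0\\0&\hat G_{L1}\end{pmatrix}\begin{pmatrix}1&-\hat G_{11}\\0&1\end{pmatrix}.\tag{9}$$

The transmission eigenvalues are $4/(\lambda_k+\lambda_k^{-1})^2$, where $\lambda_k^{\pm1}$ are the singular values of this matrix in the Bloch basis [15]. The change of basis and its inverse are bounded. By (5), the outer factors in (9) and their inverses have norms $\preceq1$.

Thus $\sqrt g$ is comparable, in the sense of $\preceq$, to $\max_k\min(q_k,1/q_k)$, where $q_k$ are the singular values of $\hat G_{1L}$. Since $q_k\preceq1$,

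$$\tfrac12\ln g=X(0,L)+O_*(1).\tag{10}$$

Here $X(a,b)$ is the largest of the $N^2$ numbers $\ln|G((a+1,i),(b,j))|$ for the section $(a,b]\times\mathcal G$. The constants in (10) may depend on $N$, but not on $L$ or $h$, so they disappear in the limit (1).

### C. Optimal paths in a Brownian landscape

Attach an independent standard Brownian motion $B_i$ to each chain. A path from $i$ to $j$ consists of a walk $i=i_0,\dots,i_r=j$ on $\mathcal G$ and times $0=t_0\le\dots\le t_{r+1}=t$. As in Ref. [10], define

$$W_t(i,j)=\sup_{\rm paths}\Big\{\sum_{l=0}^r\big[B_{i_l}(t_{l+1})-B_{i_l}(t_l)\big]-r\Big\}.\tag{11}$$

Every path weight is Gaussian with variance $t$. Gaussian concentration therefore gives, for real $\lambda$,

$$\big\langle e^{\lambda(W_t-\langle W_t\rangle)}\big\rangle\le e^{\lambda^2t/2}.\tag{12}$$

We show in the Appendix that the limits

$$c_{\mathcal G}=\lim_{t\to\infty}\frac{\langle W_t(i,j)\rangle}t,\qquad v_{\mathcal G}=\lim_{t\to\infty}\frac{\operatorname{var}W_t(i,j)}t\tag{13}$$

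exist and do not depend on $i,j$. We also show that $c_{\mathcal G}\le C$ and that, for $t\ge2$,

$$c_{\mathcal G}t-C\sqrt t\ln t\le\max_{i,j}\langle W_t(i,j)\rangle\le c_{\mathcal G}t.\tag{14}$$

The maximum is attained with $d(i,j)\le Ct$.

For sites $x=(a,i)$ and $y=(b,j)$ with $a\le b$, let $\mathcal W^J(x,y)$ denote (11) on the interval $[a,b]$, with $\sigma B$ in place of $B$ and cost $J$ per jump. By Brownian scaling,

$$\mathcal W^J(x,y)\overset{\rm law}{=}J\,W_{\sigma^2(b-a)/J^2}(i,j).\tag{15}$$

## III. DETAILED ANALYSIS

We compare $\ln|G|$ with $\mathcal W^\Gamma$ over a length $n$, allowing an error of order $\eta$ per jump, where

$$n=\lceil\Gamma^{9/4}\rceil,\qquad\eta=\Gamma^{7/8}\ln^2\Gamma .$$

Throughout, $x=(a,i)$ and $y=(b,j)$.

### A. A single chain

Let $\Delta_i(p,q)$ be the determinant of $E-H$ on $(p,q]\times\{i\}$, with $\Delta_i(p,p)=1$. Put

$$S_i(p,q)=\gamma(q-p)-\ln|\Delta_i(p,q)|.$$

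An isolated segment $I=(l,r]$ has the Green function $G^0_I(p,q)=\Delta(l,p-1)\Delta(q,r)/\Delta(l,r)$ for $p\le q$. By (5),

$$S(p,r)-S(p,q)-S(q,r)=\ln\left|\frac{G^0_{(p,r]}(q,q)}{G^0_{(p,q]}(q,q)}\right|=O_*(1).\tag{16}$$

Moreover $1/\Delta\preceq1$, because $1/\Delta$ is an end-to-end Green function. Splitting $\Delta(l,r)$ by means of (16), we obtain for $p\le p'\le q'\le q$ in $I$

$$\ln|G^0_I(p,q)|=S(p,q)-\gamma(q-p)+O_*(1),\tag{17}$$

$$G_I^0(p,q)\preceq e^{S(p',q')-\gamma(q'-p')}.\tag{18}$$

The Appendix derives two further consequences of (16). The first is

$$\langle e^{sS(0,m)}\rangle\le Ce^{Cs^2m}\qquad\text{for }|s|\le\frac1{C\ln^2(m+2)}.\tag{19}$$

In particular $S(0,m)=O_*(\sqrt m)$. The second is that, on a window of length $2n$, each chain can be coupled to its own Brownian motion so that

$$\mathrm P\Big(\max_{p\le q}\big|S_i(p,q)-\sigma[B_i(q)-B_i(p)]\big|>un^{1/3}\Big)\le n^Ce^{-u/C}.\tag{20}$$

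### B. Upper bound on the Green function

*1. Finite-volume criterion.* We use the decoupling argument of Ref. [16]. For $s\le1/2$ let

$$M_s(x,y)=\sup_\Omega\langle|G_\Omega(x,y)|^s\rangle\le C.$$

Let $\Lambda_x$ be the box of sites within longitudinal distance $m$ and transverse distance $R$ of $x$. Split $\Omega$ into $\Lambda=\Omega\cap\Lambda_x$, the layer $\partial$ of outside sites adjacent to $\Lambda_x$, and the remainder $\Omega'$. For $y\in\Omega'$, two resolvent identities give

$$G_\Omega(x,y)=\sum_{u\in\Lambda}\ \sum_{z,z'\in\partial}\ \sum_{u'\in\Omega'}G_\Lambda(x,u)H_{uz}G_\Omega(z,z')H_{z'u'}G_{\Omega'}(u',y).$$

Take the power $s$ term by term and average first over $\varepsilon_z,\varepsilon_{z'}$. The two remaining Green functions are independent. Hence $M_s(x,y)\le\theta\max_{u'}M_s(u',y)$, provided that for all $x$

$$\theta\ge C|\Lambda_x|^2\max_{u\in\Lambda_x,\,z\notin\Lambda_x}\ \max_{\Lambda\subset\Lambda_x}|H_{uz}|^s\langle|G_\Lambda(x,u)|^s\rangle .$$

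If $\theta<1$, iteration yields

$$M_s(x,y)\le C\theta^{\,k-1},\qquad k=\max\Big\{\frac{|b-a|}{m+2},\frac{d(i,j)}{R+2}\Big\}.\tag{21}$$

*2. A rough bound.* Take $R=0$, $m=\lfloor\Gamma/5\gamma\rfloor$ and $s=\Gamma^{-1/2}$. A longitudinal exit from the box contributes at most $Ce^{-s\gamma m}$, by (17), (19) and the Schwarz inequality. A transverse exit contributes at most $C|h|^s$, which is smaller.

We may therefore take $\theta=\Gamma^Ce^{-s\gamma m}$. By (21) and Jensen's inequality, for every $s\le\Gamma^{-1/2}$,

$$M_s(x,y)^{1/s}\le\exp\Big[\frac\Gamma4-\max\Big\{\gamma'|b-a|,\frac{\Gamma d(i,j)}{11}\Big\}\Big],\qquad\gamma'=\gamma-\frac{C\ln\Gamma}{\sqrt\Gamma}.\tag{22}$$

*3. Reduction to directed paths.* Now take $m=R=n$, so that $|\Lambda_x|\le\Gamma^C$, and fix $\Lambda\subset\Lambda_x$. We define two events.

- $\mathcal E_1$: every relation (18), for the maximal chain segments of $\Lambda$, holds as an inequality with an extra factor $e^\eta$.
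- $\mathcal E_2$: the maximum in (20) is at most $\eta$ for every chain of the box.

By (18) and (20),

$$\mathrm P(\mathcal E_1^c)\le e^{-\eta/C},\qquad\mathrm P(\mathcal E_2^c)\le\exp(-\Gamma^{1/8}\ln^2\Gamma/C).\tag{23}$$

On $\mathcal E_1$ all entries of $G^0$ are at most $e^\eta$, so the expansion of $G_\Lambda(x,y)$ in powers of $h$ converges. Let $b\ge a$. At order $r$ there are at most $|\Lambda|^r$ terms, each of the form

$$h^r\prod_{l=0}^rG^0_{\text{chain }i_l}(a_l,a_{l+1}),\qquad a_0=a,\quad a_{r+1}=b.$$

The positions $a_l$ need not increase. We replace them by the records $p_l=\min(b,\max_{k\le l}a_k)$.

If $p_{l+1}>p_l$, then $[p_l,p_{l+1}]\subset[a_l,a_{l+1}]$, and we apply (18) to this subinterval. Otherwise we bound the factor by $e^\eta$. Summing over $r$, with $|\Lambda|e^{-\eta}\le1/2$, gives

$$Z\equiv e^{\gamma(b-a)}|G_\Lambda(x,y)|\le2e^{\eta+\Xi},\qquad\Xi=\max\Big\{\sum_{l=0}^rS_{i_l}(p_l,p_{l+1})-r(\Gamma-2\eta)\Big\}.\tag{24}$$

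The maximum runs over directed paths from $x$ to $y$ in the box, with integer jump positions. On $\mathcal E_1\cap\mathcal E_2$ it follows that

$$\ln|G_\Lambda(x,y)|+\gamma(b-a)\le\mathcal W^{\Gamma-3\eta}(x,y)+3\eta.\tag{25}$$

*4. The sharp bound.* Take $b-a=n$ and $s=n^{-1/2}$. We split $\langle Z^s\rangle$ into three parts.

(i) By (22), $\langle Z^{2s}\rangle\le\exp(C\Gamma^{5/8}\ln\Gamma)$. The Schwarz inequality and (23) show that $\mathcal E_1^c$ contributes at most $1$.

(ii) Along a directed path the variables $S_{i_l}$ are independent. With $s'=10\ln\Gamma/\Gamma$, a sum over paths and (19) give

$$\langle e^{s'\Xi}\rangle\le Ce^{Cs'^2n}\sum_{r\ge0}(Cn\Gamma^{-5})^r\le Ce^{Cs'^2n}.$$

Jensen's inequality then gives $\langle e^{2s\Xi}\rangle\le\exp(C\Gamma^{1/8}\ln\Gamma)$. By (23), (24) and the Schwarz inequality, $\mathcal E_1\cap\mathcal E_2^c$ also contributes at most $1$.

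(iii) On $\mathcal E_1\cap\mathcal E_2$ we use (25) with (12), (14) and (15). This part contributes at most $C\exp[snc_{\mathcal G}\sigma^2/(\Gamma-3\eta)]$.

The opposite end of the box is treated by reflection. Exits through its sides contribute less than $e^{-s\gamma n}$, by (22). Thus (21) holds with

$$\theta=\Gamma^C\exp\Big[-sn\Big(\gamma-\frac{c_{\mathcal G}\sigma^2}{\Gamma-3\eta}\Big)\Big].$$

Finally, $\langle X(0,L)\rangle\le s^{-1}\ln(N^2\max M_s)$, where the maximum is over pairs of sites at opposite ends. Using (10) and letting $L\to\infty$, we obtain

$$\frac1{L_c}\ge\gamma-\frac{c_{\mathcal G}\sigma^2}\Gamma-C\frac{\ln^2\Gamma}{\Gamma^{9/8}}.\tag{26}$$

### C. Lower bound on the Green function

Here $\Omega=[1,L]\times\mathcal G$ and $G=G_\Omega$. All estimates are uniform in $L$ and $N$.

*1. Propagation along one chain.* Let $u=(p,k)$ and $u'=(q,k)$, with $0\le q-p\le\Gamma^{7/5}$. If $G^0$ is the Green function of the isolated chain $k$, then

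$$G(u,u')-G^0(p,q)=h\sum_{l=1}^L\sum_{k'\sim k}G^0(p,l)\,G((l,k'),u').$$

Both factors on the right obey (22). For $s=\Gamma^{-1/2}/2$, the Schwarz inequality gives

$$\Big\langle\big|e^{\gamma(q-p)}[G(u,u')-G^0(p,q)]\big|^s\Big\rangle\le\Gamma^Ce^{-s\Gamma/2+s(\gamma-\gamma')(q-p)}\le e^{-s\Gamma/3}.$$

By Markov's inequality, the modulus on the left is at most $e^{-\Gamma/4}$ w.o.p. On the other hand, (17) and (19) give $e^{\gamma(q-p)}|G^0(p,q)|=\exp O_*(\Gamma^{7/10})$. Hence $|G(u,u')|\ge|G^0(p,q)|/2$ w.o.p.

A stretch with $q-p\le n$ can be cut into at most $C\Gamma^{17/20}$ such pieces. We join them using (6), (16) and (17). The errors add up to $O_*(\Gamma^{17/20})$, so that w.o.p.

$$\ln|G(u,u')|\ge S_k(p,q)-\gamma(q-p)-\eta.\tag{27}$$

*2. Following the optimal path.* Let $0\le b-a\le n$ and $d(i,j)\le\Gamma$. The following statements hold simultaneously w.o.p. in $\Omega\cap\Lambda_x$, where again $m=R=n$.

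- Inequality (27) holds for all stretches of length at most $n$.
- Relations (6) and (7) hold for all triples and bonds, with a loss of at most $e^\eta$.
- The event $\mathcal E_2$ occurs.
- Rounding two times to integers changes an increment of $\sigma B_k$ by at most $\eta$.

Since they hold simultaneously, we may apply them along a path that depends on the disorder. A path with $r\le n$ jumps stays in the box. It loses at most $3\eta$ on each of its $r+1$ stretches, and $\Gamma+3\eta$ at each jump.

Put $J=\Gamma+6\eta$. A path with more than $n$ jumps has weight at most $\mathcal W^{J/2}-nJ/2$. By (12), (14) and (15), this is w.o.p. below the weight of the path that stays on chain $i$ and jumps to $j$ at the end. Such paths can be ignored, and w.o.p.

$$\ln|G(x,y)|+\gamma(b-a)\ge\mathcal W^{\Gamma+6\eta}(x,y)-3\eta.\tag{28}$$

Relations (5)–(7) also give $\ln|G(x,y)|=O_*(\Gamma^C)$. The exceptional event therefore has a negligible effect on any fixed moment.

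*3. Long wires.* Choose $i,j$ attaining the maximum in (14) for $t=\sigma^2n/J^2$. Then $d(i,j)\le C\Gamma^{1/4}$. For $b-a=n$, (28) gives

$$\langle\ln|G(x,y)|\rangle\ge-\gamma n+c_{\mathcal G}\sigma^2n/J-C\sqrt n\ln\Gamma .$$

The same bound holds with $i$ and $j$ exchanged, by time reversal of (11).

Place sites at $a=1,n+1,2n+1,\dots$, alternately on chains $i$ and $j$. Joining them by (6) costs at most $C$ per site in the mean logarithm. With (10) we obtain

$$\frac1{L_c}\le\gamma-\frac{c_{\mathcal G}\sigma^2}\Gamma+C\frac{\ln^2\Gamma}{\Gamma^{9/8}}.\tag{29}$$

### D. Fluctuations

In this subsection $\mathcal G$ is fixed, and constants may depend on it. We first show that

$$X(0,L)-X(0,b)-X(b,L)=O_*(\Gamma).\tag{30}$$

Let $\hat G'$ and $\hat G''$ refer to the sections $(0,b]$ and $(b,L]$. The resolvent identity gives

$$\hat G_{1L}=\hat G'_{1b}(1+\hat G_{b+1,b})\hat G''_{b+1,L},\qquad\hat G'_{1b}=\hat G_{1b}(1-\hat G''_{b+1,b+1}\hat G'_{bb}).$$

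The first identity and (5) give the upper bound in (30).

The second identity gives $\|\hat G'_{1b}\|\preceq\|\hat G_{1b}\|$, and likewise $\|\hat G''_{b+1,L}\|\preceq\|\hat G_{b+1,L}\|$. Any site of slice $b$ is joined to any site of slice $b+1$ by at most $N$ bonds. So (6) and (7) give $|h|^N\|\hat G_{1b}\|\,\|\hat G_{b+1,L}\|\preceq\|\hat G_{1L}\|$, which proves the lower bound.

By (30) and (A2) of the Appendix, the limit $\sigma_h^2=\lim_{L\to\infty}\operatorname{var}X(0,L)/L$ exists. Writing sd for the standard deviation, we also have

$$\operatorname{sd}X(0,\ell)=\sigma_h\sqrt\ell+O(\Gamma).\tag{31}$$

Take $\ell=\lceil\Gamma^{17/8}\rceil$, and let $\mathcal W^J$ now be maximized over both end chains. By (25) and (28), $X(0,\ell)+\gamma(\ell-1)$ lies w.o.p. between $\mathcal W^{\Gamma+6\eta}-3\eta$ and $\mathcal W^{\Gamma-3\eta}+3\eta$. Since $\mathcal W^J$ is convex and nonincreasing in $J$,

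$$0\le\mathcal W^{\Gamma-3\eta}-\mathcal W^{\Gamma+6\eta}\le\frac{C\eta}\Gamma\big(\mathcal W^{\Gamma/2}-\mathcal W^{\Gamma+6\eta}\big).$$

The right side has root mean square at most $C\eta\ell/\Gamma^2=o(\sqrt\ell)$. Hence $\operatorname{sd}X(0,\ell)=\operatorname{sd}\mathcal W^\Gamma+o(\sqrt\ell)$. With (13), (15) and (31), this gives

$$\lim_{h\to0}\sigma_h^2=v_{\mathcal G}\,\sigma^2.\tag{32}$$

## IV. RESULTS AND DISCUSSION

Equations (26) and (29) prove our main result. *Under the assumptions of Sect. II A there are constants $h_0,C>0$, independent of the number of chains, such that for $0<|h|\le h_0$*

$$\boxed{\ \left|\frac1{L_c}-\gamma+\frac{c_{\mathcal G}\,\sigma^2}{\Gamma}\right|\le C\,\frac{\ln^2\Gamma}{\Gamma^{9/8}},\qquad\Gamma=\ln\frac1{|h|}.\ }\tag{33}$$

*For each fixed cross-section, by (10) and (32),*

$$\lim_{h\to0}\lim_{L\to\infty}\frac{\operatorname{var}\ln g}{4\sigma^2L}=v_{\mathcal G}.\tag{34}$$

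It remains to evaluate the constants. Put $U_i(t)=\max_jW_t(j,i)$. These heights satisfy $|U_i-U_k|\le1$ for $i\sim k$. They are continuous: if all $B_k$ oscillate by at most $\delta<1$ on an interval, then $U_i$ changes there by at most $N\delta$.

Decomposing a path at its last jump gives

$$U_i=B_i+R_i,\qquad R_i(t)=\sup_{t'\le t}\Big[\max_{k\sim i}U_k(t')-1-B_i(t')\Big]^+ .$$

Thus $R_i$ increases only on the set $A_i$ where a neighbouring height exceeds $U_i$ by exactly $1$.

Let $\bar U$ be the mean height. We look for a function $F(U)$, smooth inside the allowed region and continuously differentiable up to its boundary, such that $F-\bar U$ depends only on height differences and

$$\tfrac12\sum_i\partial_i^2F=c,\qquad\partial_iF=0\ \text{ on }A_i.\tag{35}$$

For such an $F$, apply Itô's formula to $F(\lambda U)$ and let $\lambda\uparrow1$. The terms in $dR_i$ vanish, leaving

$$F(U(t))=F(0)+ct+\sum_i\int_0^t\partial_iF\,dB_i.\tag{36}$$

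Since $F(U(t))-W_t(i,j)$ is bounded, it follows that $c_{\mathcal G}=c$.

### A. Two-channel wires

With $Y=U_1-U_2$, the function $F=\bar U+Y^2/4$ solves (35) with $c=1/2$.

The martingale in (36) has variance $\int_0^t\frac12\langle1+Y^2\rangle\,dt'$. The process $Y$ is a Brownian motion reflected at $\pm1$, so it becomes uniform and $\langle Y^2\rangle\to1/3$. Hence $v_{\mathcal G}=2/3$. These two Brownian constants are known from the Ising and truncated-variation problems [11,17]. For the wire they give

$$\frac1{L_c}\simeq\gamma-\frac{\sigma^2}{2\ln(1/|h|)},\qquad\operatorname{var}\ln g\simeq\frac83\sigma^2L.\tag{37}$$

If the disorder is subsequently taken weak, (3) shows that $\operatorname{var}\ln g/|\langle\ln g\rangle|$ tends to $4/3$. The single-parameter scaling value, which holds for one chain, is $2$.

### B. Three-channel wires

Let $\omega_j=e^{2\pi ij/3}$ and $\zeta=\sum_jU_j\omega_j$. The allowed height differences fill a polygon $P$ in the $\zeta$-plane.

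- For free boundary conditions, with chain 2 in the middle, $P$ is the rhombus with vertices $\pm\omega_2$ and $\pm(\omega_3-\omega_1)$.
- For periodic boundary conditions, $P$ is the hexagon with vertices $\pm\omega_j$.

In both cases the sets $A_j$ are three consecutive arcs covering the boundary, and $A_j$ contains $-\omega_j$.

Let $T$ be the equilateral triangle with vertices $\omega_j$. Its side $j$, opposite to $\omega_j$, has inward normal $\omega_j$. Let $\Phi$ map $P$ conformally onto $T$, sending $A_j$ to side $j$. Conformal maps were applied to reflected Brownian motion in Ref. [18], and this triangle also appears in Carleson's form of Cardy's formula [19].

We try

$$F=\bar U+\frac c2\sum_j(U_j-\bar U)^2+\operatorname{Re}\int_0^\zeta f(\zeta')\,d\zeta',$$

with $f$ holomorphic. The first condition in (35) holds because $\sum_j\omega_j^2=0$. The second becomes

$$\operatorname{Re}(\omega_jf)=\frac{cQ-1}3\ \text{ on }A_j,\qquad\text{where } Q=\sum_k(U_k-U_j)\ \text{ on }A_j.\tag{38}$$

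Put $f=(\partial_1\chi-i\partial_2\chi)\circ\Phi$, with $\chi$ harmonic in $T$. Then (38) prescribes the inward normal derivative of $\chi$. This Neumann problem is solvable exactly when its data have zero mean, that is, when

$$\frac1c=\frac{\oint Q\,|d\Phi|}{\oint|d\Phi|}.\tag{39}$$

The solution has the regularity needed for (36). Its data are Hölder continuous on each closed side. Near a corner, subtract a linear function so that both data vanish there, and reflect evenly into six sectors. The result is a harmonic function plus single-layer potentials with Hölder densities on three straight lines. By the Plemelj–Privalov theorem its gradient is continuous in each closed sector. Along the sides, one reflection suffices. Hence (39) gives $c_{\mathcal G}$.

By symmetry, both maps $\Phi$ reduce to the map of an equilateral triangle $\mathsf{abc}$ onto a triangle with angles $30^\circ,90^\circ,60^\circ$. We normalize the vertices as

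$$(\mathsf a,\mathsf b,\mathsf c)=(0,\,1,\,e^{i\pi/3})\longmapsto(0,\,\sqrt3/2,\,e^{i\pi/6}).$$

On each directed side $\mathsf{ab}$, $\mathsf{ac}$, $\mathsf{cb}$, let $s\in[0,1]$ be the fraction travelled. Let $\mu,\mu_1,\mu_2$ be its respective averages with weight $|d\Phi|$. Cauchy's theorem, $\oint\zeta\,d\Phi=0$, reads

$$\tfrac{\sqrt3}2\mu+\tfrac i2\big(e^{i\pi/3}+\mu_2e^{-i\pi/3}\big)-i\mu_1=0 .$$

Its real and imaginary parts give

$$\mu_2=1-2\mu,\qquad\mu_1=(1-\mu)/2.\tag{40}$$

On $\mathsf{ab}$ the Schwarz–Christoffel formula gives $ds\propto[u(1-u)]^{-2/3}du$ and $|d\Phi|\propto u^{-5/6}(1-u)^{-1/2}du$, for $0<u<1$. Expanding $s(u)$ in powers of $u$ and integrating term by term, we find

$$\mu=\frac{3\pi}{\mathrm B(\frac16,\frac12)\,\mathrm B(\frac13,\frac13)}\sum_{k=0}^\infty\frac{(\frac12)_k(\frac23)_k}{(k!)^2(3k+1)}\approx0.2887.\tag{41}$$

Here $\mathrm B$ is the beta function and $(\cdot)_k$ the rising factorial. The series equals ${}_3F_2(\frac13,\frac12,\frac23;1,\frac43;1)$.

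*1. Free boundary conditions.* The triangle $\mathsf{abc}$ is half of the rhombus, with $\mathsf a=\omega_2$, $\mathsf b=-\omega_2$ and $\mathsf c=\omega_3-\omega_1$.

On $\mathsf{ac}$ we have $U=(0,1,2s)$ up to a common shift, so $Q=1+2s$. Its image is a full side of $T$. On $\mathsf{cb}$ we have $U=(2s-1,0,1)$, so $Q=2s$. Its image is half a side. By (39) and (40),

$$\frac1c=\frac23(1+2\mu_1)+\frac23\mu_2=2(1-\mu),\qquad c_{\rm free}=\frac1{2(1-\mu)}\approx0.703 .\tag{42}$$

*2. Periodic boundary conditions.* The triangle $\mathsf{abc}$ is one sixth of the hexagon, with $\mathsf a=\omega_2$, $\mathsf b=-\omega_1$ and $\mathsf c=0$. Only $\mathsf{ab}$ lies on the boundary. There $U=(0,1,s)$ and $Q=1+s$, so

$$c_{\rm per}=\frac1{1+\mu}\approx0.776 .\tag{43}$$

At weak disorder, (3) and (33) give $L_c\simeq\xi\,[1+c/\ln(1/|h|)]$ for sufficiently small $h$. For the three wires of Ref. [3], $c$ takes the values $1/2$, (42) and (43). The correction is opposite in sign to the one found there, and it exceeds every power of $h$.

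### C. Many-channel wires

Adding chains or bonds enlarges the set of paths in (11). Hence $1/2\le c_{\mathcal G}\le C$ for every cross-section, and for planar strips $c_{\mathcal G}$ is nondecreasing in $N$ with a finite limit.

By (33), sufficiently weak hopping increases $L_c$ for all widths at once. Also $\gamma L_c\to1$ uniformly in $N$, so there is no regime $L_c\propto N$ at weak hopping.

The variance is reduced for tubes of every width. Let $V_k$ be the variance of the $k$-th Wiener chaos component of $\max_{i,j}W_t(i,j)$. The gradient of this maximum with respect to the white noise is the indicator of the optimal path, so $\sum_kkV_k=t$. If all chains are equivalent by symmetry, the mean gradient is $1/N$ on each chain, so $V_1=t/N$. Since $V_1\le\sum_kV_k\le(t+V_1)/2$,

$$\frac1N\le v_{\mathcal G}\le\frac{N+1}{2N}.\tag{44}$$

The threshold $h_0$ depends on the disorder. Our results therefore do not cover the opposite order of limits, in which the disorder vanishes at fixed $h$ [4,5]. For $N\ge4$, the constant $c_{\mathcal G}$ is characterized by (13) and (14), but we have no closed form for it.

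## APPENDIX

*1. Proof of (14).* Divide time into $K=\lceil t/\delta\rceil$ slabs of length $\delta$. A cell is one chain during one slab. In each cell let $\nu$ count the successive displacements by $1/8$ completed by its Brownian motion. These counts are independent, and $\mathrm P(\nu\ge q)\le p_\delta^q$, where $p_\delta\to0$ as $\delta\to0$.

An increment over a subinterval containing $q$ completion times is at most $(q+2)/8$. A path with $r$ jumps has at most $r+K$ pieces in cells. Its weight is therefore at most

$$\tfrac18\sum_{\text{cells visited}}\nu+\tfrac14(r+K)-r .$$

From a given starting chain there are at most $2^{r+K}2^{Dr}$ sequences of cells. Choose $\lambda$ so that $2^{D+2}e^{-3\lambda/4}\le1/2$, and then $\delta$ so that $\langle e^{\lambda\nu/8}\rangle\le2$. Summing over $r$ gives $\langle e^{\lambda W_t}\rangle\le2(4e^{\lambda/4})^K$. Hence $\langle W_t\rangle\le Ct$ for $t\ge1$.

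Every path from $i$ to $j$ has at least $d(i,j)$ jumps. Applying the last bound with half the jump cost, by scaling, gives

$$\langle W_t(i,j)\rangle\le Ct-d(i,j)/2.\tag{A1}$$

The function $\langle W_t(i,i)\rangle$ is nonnegative and superadditive. It therefore has a slope $c_{\mathcal G}\le C$ and never exceeds $c_{\mathcal G}t$. Changing the end chains changes $W_t$ by at most $2N$, so the slope does not depend on them.

Time reversal gives $2\langle W_t(i,j)\rangle\le\langle W_{2t}(i,i)\rangle$, which is the upper bound in (14). Let $\psi\ge0$ denote the maximum in (14). By (A1), it is attained with $d(i,j)\le Ct$.

For the lower bound take $\lambda=t^{-1/2}$. By (12), (A1) and the growth condition on $\mathcal G$,

$$\sum_j\langle e^{\lambda W_t(i,j)}\rangle\le t^Ce^{\lambda\psi}.$$

Summing over the chains occupied at times $t,2t,\dots$ gives $\langle e^{\lambda W_{kt}}\rangle\le(t^Ce^{\lambda\psi})^k$. Jensen's inequality and $k\to\infty$ yield $c_{\mathcal G}t\le\psi+C\sqrt t\ln t$.

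*2. Almost additive quantities.* Let $Y(a,b)$ be a translation-covariant, square-integrable function of the independent disorder in $(a,b]$. Suppose that every defect $Y(a,b')-Y(a,b)-Y(b,b')$ is $O_*(A)$. Then there are numbers $\alpha,\beta$ such that

$$\langle Y(0,m)\rangle=\alpha m+O(A),\qquad\operatorname{sd}Y(0,m)=\beta\sqrt m+O(A).\tag{A2}$$

To see this, repeatedly bisect a row of $K$ blocks of length $m$. This writes $Y(0,Km)$ as a sum of $K$ independent block terms and of defects. Generation $k$ contains at most $2^k$ defects, and they are independent. The defects therefore have total mean $O(AK)$ and total standard deviation $O(A\sqrt K)$. In particular,

$$\left|\frac{\operatorname{sd}Y(0,Km)}{\sqrt{Km}}-\frac{\operatorname{sd}Y(0,m)}{\sqrt m}\right|\le\frac{CA}{\sqrt m}.$$

Exchanging $K$ and $m$ shows that these ratios form a Cauchy sequence, and $K\to\infty$ gives the second part of (A2). The means are treated in the same way.

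For $\max_{i,j}W_t(i,j)$ the defects are at most $N$, so (A2) proves that $v_{\mathcal G}$ exists. For $S$, we have $A=1$ by (16). Equations (2) and (10), applied to one chain, identify $\alpha=0$ and $\beta=\sigma$.

To prove (19), bisect down to single sites. Then $S(0,m)-\langle S(0,m)\rangle=\sum_{k=0}^\kappa Y_k$, with $\kappa=\lceil\log_2m\rceil$. Each $Y_k$ is a sum of at most $2^k$ independent centred terms $O_*(1)$. Hence $\langle e^{\lambda Y_k}\rangle\le e^{C2^k\lambda^2}$ for $|\lambda|\le1/C$. Hölder's inequality, with weights proportional to $(\kappa+1-k)^{-2}$, gives (19).

*3. Proof of (20).* We use the Komlós–Major–Tusnády approximation in Sakhanenko's uniform form [20]. Consider independent identically distributed variables with mean zero and variance one that are $O_*(1)$. Their first $K$ partial sums can be coupled to a Brownian motion so that the largest difference exceeds $u$ with probability at most $CKe^{-u/C}$. Here $C$ depends only on the constant in the tail bound.

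Cut the window into $K\le Cn^{1/3}$ blocks of length $m=\lceil n^{2/3}\rceil$. By (19) and (A2), the standardized block values of $S$ satisfy these hypotheses. After rescaling, the coupling error exceeds $u\sqrt m$ with probability at most $CKe^{-u/C}$.

For fixed $p,q$, the remaining errors are:

- the defects between blocks and the block means, together $O_*(K)$;
- the incomplete end blocks of $S$ and of $B$, which are $O_*(\sqrt m)$;
- the replacement of the block standard deviation by $\sigma\sqrt m$, which is $O_*(\sqrt K)$ by (A2).

Each is $O_*(n^{1/3})$. A union bound over $p,q$ gives (20).
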